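\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\def\m{\mathbb}
\def\mc{\mathcal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{The optimal bounds for canonically fibred\\ Gorenstein threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the general fibre of the canonical fibration of a Gorenstein minimal threefold of general type has genus at most $325$ if it is a curve, and geometric genus at most $88$ and volume at most $648$ if it is a surface. We construct smooth threefolds attaining these values. This answers a question of Chen and Hacon.

\noindent 2020 MSC: 14J30, 14J29, 14G22.
\end{abstract}

\section{Introduction}

Let $X$ be a Gorenstein minimal threefold of general type whose canonical map $\phi$ has image a curve or a surface. Denote by $F$ a smooth model of an irreducible component of a general fibre of $\phi.$ Extending work of Chen \cite{Ch}, Chen and Hacon proved that the invariants of $F$ are bounded.

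\begin{theorem}[\cite{CH}]
If $F$ is a curve, then $g(F)\leq 487.$ If $F$ is a surface, then $p_g(F)\leq 434.$
\end{theorem}

No such bounds hold without the Gorenstein hypothesis \cite{CJ}. The problem of finding the optimal bounds is posed in \cite[Question 4.2]{CH} and \cite[Question 1.1]{CC}. Chen and Cui \cite{CC} obtained $g(F)\leq 91$ for $p_g(X)\geq 183$ and $p_g(F)\leq 37$ for $p_g(X)\geq 3890.$ They also gave examples with $g(F)=13$ and with $p_g(F)=19,$ which to our knowledge are the largest values recorded. Here we solve the problem.

\begin{theorem}\label{main}
With $X$ and $F$ as above:
\begin{description}
\item{{\rm (i)}} if $F$ is a curve, then $g(F)\leq 325;$
\item{{\rm (ii)}} if $F$ is a surface, then $p_g(F)\leq 88$ and $\vol(F)\leq 648.$
\end{description}
Equality holds in {\rm (i)} for a smooth threefold with $p_g=3,$ $q=2,$ $K^3=216.$ Both equalities hold in {\rm (ii)} for a smooth threefold with $p_g=2,$ $q=2,$ $K^3=162.$ In both examples $K$ is ample.
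\end{theorem}

The examples are obtained as follows. We take the product of a fake projective plane with a curve of genus $2,$ and an \'etale covering of it with group $\m Z_2^2$ or $\m Z_3$ such that each nontrivial character contributes exactly one canonical form. Singularities in the base scheme of these forms could lower the invariants of $F,$ so the main point is to show that certain curves on the fake projective plane meet transversely. We prove this by reduction modulo $2,$ using Mumford's uniformization \cite{Mu}. No computer is needed. For the upper bounds, the Miyaoka--Yau inequality is enough unless $X$ is fibred over a curve of genus $2,$ and in that case we apply Bogomolov's inequality to the relative cotangent sheaf.

Twisting by torsion line bundles on a curve of genus $2$ is a device used in \cite[\S 5]{CC}. The special fibre of Mumford's model was used for other purposes in \cite{Is} and \cite{Fa}. One of our auxiliary surfaces has canonical map of degree $36;$ such surfaces were first found in \cite{LY} and \cite{Ri}, starting from a fake projective plane with $21$ automorphisms.

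\bigskip
\noindent{\bf Notation}

Varieties are complex and projective, except when a $2$-adic base is specified. A Gorenstein minimal threefold of general type has $\m Q$-factorial terminal singularities and a nef and big Cartier canonical divisor. The volume $\vol(F)$ of a surface of general type is $K^2$ of its minimal model. The cyclic group of order $n$ is $\m Z_n,$ and $\sim$ is linear equivalence. We denote by $\zeta$ a primitive cube root of unity, by $R$ the ring of integers of $\m Q_2(\zeta),$ and by a bar the reduction of a section modulo $2.$

\section{$2$-adic uniformization}\label{unif}

Let $\Omega$ be the standard formal model of Drinfeld's symmetric space for $PGL_3(\m Q_2),$ with scalars extended to $R,$ and let $\omega$ be its relative dualizing sheaf. We refer to \cite{Mu} for the following facts.

The formal scheme $\Omega$ is regular and its special fibre is reduced with simple normal crossings. The components, double curves and triple points of the special fibre correspond to the vertices, edges and triangles of the building of $PGL_3(\m Q_2).$ Each component is the blow-up of $\m P^2$ at its seven $\m F_2$-points. The double curves on it are the seven exceptional curves and the strict transforms of the seven $\m F_2$-lines.

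\begin{proposition}[\cite{Mu}]\label{mumford}
Let $\Gamma'\subset PGL_3(\m Q_2)$ be a torsion-free cocompact lattice with $n$ orbits of vertices. Then $\Gamma'$ acts freely on $\Omega,$ and $\Omega/\Gamma'$ is the completion of a flat projective $R$-scheme. Its generic fibre is a smooth surface with $K$ ample, $q=0,$ $\chi=n$ and $K^2=9n.$
\end{proposition}

We use the lattice called C.1 in \cite[II]{CMSZ}.

\begin{proposition}[\cite{CMSZ}]
The group $\Gamma$ with generators $\gamma_0,\ldots,\gamma_6$ and relations $\gamma_i\gamma_j\gamma_k=1$ for
\begin{equation}\label{words}
ijk=006,\ 023,\ 126,\ 135,\ 154,\ 245,\ 346
\end{equation}
is a torsion-free lattice in $PGL_3(\m Q_2)$ which acts simply transitively on the vertices of the building. The images of the base vertex under the $\gamma_i$ are its seven neighbours of one type, and its images under the $\gamma_i^{-1}$ are the seven neighbours of the other type.
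\end{proposition}

Thus $\Gamma$ uniformizes a fake projective plane. Let $V$ be the component given by the base vertex and put
$$E_j:=V\cap\gamma_jV,\qquad L_i:=V\cap\gamma_i^{-1}V,\qquad\text{so that}\quad E_j=\gamma_jL_j.$$
Composing the embedding of $\Gamma$ with the inverse transpose if necessary, we may assume that $E_j$ is the exceptional curve over a point $p_j$ and that the $L_i$ are the lines. The curves $L_i$ and $E_j$ meet exactly when some $ijk$ is a cyclic permutation of a word in (\ref{words}). In this case the triple point $P_{ij}:=L_i\cap E_j$ satisfies
\begin{equation}\label{glue}
P_{ij}=\gamma_jP_{jk}.
\end{equation}
These incidences allow us to choose affine coordinates $x,y$ with
$$p_1=(0,0),\quad p_3=(1,0),\quad p_4=(0,1),\quad p_5=(1,1),$$
and with $p_0,p_2,p_6$ at infinity, in the directions $(1,0),(0,1),(1,1).$ Then $L_0$ is the line at infinity and $L_1,\ldots,L_6$ are given, in this order, by
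$$x+1,\quad x+y+1,\quad y+1,\quad x+y,\quad x,\quad y.$$
We write $V^\circ$ for the complement of the double curves in $V.$

A section $s$ of $\omega$ has a residue $\Res_Ps\in R$ at each triple point $P.$ It is the constant term of the Laurent expansion of $s/(d\log\xi_1\wedge d\log\xi_2)$ in a standard chart $\xi_1\xi_2\xi_3=2,$ ordered according to the cyclic order of the types. In dimension $2$ it does not depend on the choice of the first vertex.

\begin{proposition}[\cite{ST}, see also \cite{dS}]\label{residues}
The residue is $PGL_3(\m Q_2)$-equivariant, and the residues of $s$ at the three triple points of any double curve have sum zero.
\end{proposition}

Put $c_{ij}:=\Res_{P_{ij}}s.$ Modulo $2,$ these are the ordinary double residues of the logarithmic form
$$\bar s|_V=\frac{N(x,y)\,dx\wedge dy}{xy(x+1)(y+1)(x+y)(x+y+1)},$$
where $\deg N\leq 4$ and the quartic defined by $N$ contains $p_0,\ldots,p_6.$ The part of degree $4$ of $N$ is therefore $xy(x+y)\ell(x,y),$ with $\ell$ linear. Blowing up, one finds the following rules modulo $2$:
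\begin{description}
\item[$\cdot$] for $j=1,3,4,5,$ the residue $c_{ij}$ is the derivative of $N$ at $p_j$ along the nonzero $\m F_2$-vector parallel to $L_i;$
\item[$\cdot$] $c_{00}=\ell(1,0),$ $c_{02}=\ell(0,1)$ and $c_{06}=\ell(1,1).$
\end{description}
These values determine $N.$ In fact, if they all vanish, then $N$ is a cubic which is singular at $p_1,p_3,p_4,p_5,$ so it contains six lines and is zero.

The restriction of $\omega$ to a double curve has degree $1.$ A section of it is determined by its three residues, and it vanishes at a triple point if and only if the residue there is zero.

\section{The construction}

\noindent{\bf Step 1}\\
We consider two abelian quotients $G$ of $\Gamma,$ which we describe by listing their nontrivial characters.
\begin{description}
\item[$\cdot$] $G=\m Z_3$: here $\psi_1(\gamma_j)=\zeta^2$ and $\psi_2(\gamma_j)=\zeta$ for all $j.$
\item[$\cdot$] $G=\m Z_2^2$: here $\psi_1,\psi_2,\psi_3$ take the value $-1$ at $\gamma_j$ exactly for $j$ in $\{1,2,3,4\},$ $\{0,3,4,5\},$ $\{0,1,2,5\},$ respectively.
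\end{description}
Let $S$ be the surface uniformized by the kernel of $\Gamma\to G.$ It is an \'etale $G$-covering of a fake projective plane, with $q(S)=0,$ $\chi(\mc O_S)=|G|$ and $K_S^2=9|G|.$ By Riemann--Roch, $H^0(S,K_S)$ contains each nontrivial character once and has no invariants. Let $s_i$ span the $\psi_i$-eigenspace. We see it as a section of $\omega$ on $\Omega$ with $\gamma^*s_i=\psi_i(\gamma)s_i,$ scaled so that $\bar s_i\neq0.$

\begin{proposition}\label{transverse}
For $i\neq j,$ the subscheme $s_i=s_j=0$ of $S$ is finite and reduced. If $G=\m Z_2^2,$ then $s_1,s_2,s_3$ have no common zero on $S.$
\end{proposition}

The proof occupies the rest of this step and Steps 2 and 3. Every point of $S$ specializes to a closed point of the projective model. So for the first assertion it suffices to show, for each closed point $P$ of $\Omega,$ that
\begin{equation}\label{star}
\big(\widehat{\mc O}_{\Omega,P}/(s_i,s_j)\big)[1/2]\quad\text{is zero or a field.}
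\end{equation}
This is clear if $s_i,s_j$ are part of a regular system of parameters at $P,$ or if their zero scheme near $P$ lies in the special fibre. It is enough to consider one point in each $\Gamma$-orbit, so we may take $P$ in $V^\circ$ or on one of the curves $L_0,\ldots,L_6.$

Let $s$ be an eigenvector with character $\psi$ and put $e_j:=\psi(\gamma_j).$ From (\ref{glue}) we get $c_{ij}=e_jc_{jk}.$ Hence all residues of $s$ are determined by
$$(u_1,\ldots,u_7):=(c_{00},c_{02},c_{12},c_{13},c_{15},c_{24},c_{34}),$$
and this vector is nonzero modulo $2$ if $\bar s\neq0.$ Proposition \ref{residues} for $L_0,\ldots,L_6$ gives the equations
$$
\begin{array}{ll}
(L_0)\ \ (1+e_0^{-1})u_1+u_2=0, & (L_4)\ \ e_1u_5+e_4^{-1}(u_6+u_7)=0,\\
(L_1)\ \ u_3+u_4+u_5=0, & (L_5)\ \ e_1u_4+e_5^{-1}u_5+e_2u_6=0,\\
(L_2)\ \ e_2^{-1}(u_2+u_3)+u_6=0, & (L_6)\ \ e_0u_1+e_1u_3+e_3u_7=0.\\
(L_3)\ \ e_0u_2+e_3^{-1}u_4+u_7=0, &
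\end{array}
$$

\noindent{\bf Step 2}\\
Suppose that $G=\m Z_2^2.$ For each $\psi_i,$ the equations $(L_0),\ldots,(L_3)$ and $(L_6)$ express all the unknowns in terms of $u_3,u_4.$ The other two equations then reduce to $u_3+u_4=0$ for $\psi_1,$ to $u_4=0$ for $\psi_2$ and to $u_3=0$ for $\psi_3.$ After scaling the $s_i$ by units, the residues $(c_{ij},c_{jk},c_{ki})$ are as follows, where $s_0:=(s_1+s_2+s_3)/2.$
$$
\begin{array}{c|cccc}
ijk& s_1&s_2&s_3&s_0\\ \hline
006&(0,0,0)&(1,-1,-1)&(-1,1,1)&(0,0,0)\\
023&(0,0,0)&(0,0,0)&(0,0,0)&(0,0,0)\\
126&(1,-1,-1)&(1,1,1)&(0,0,0)&(1,0,0)\\
135&(-1,1,1)&(0,0,0)&(1,1,-1)&(0,1,0)\\
154&(0,0,0)&(-1,1,-1)&(-1,1,1)&(-1,1,0)\\
245&(1,-1,-1)&(-1,1,-1)&(0,0,0)&(0,0,-1)\\
346&(-1,1,1)&(0,0,0)&(-1,-1,-1)&(-1,0,0)
\end{array}
$$
The section $\bar s_1+\bar s_2+\bar s_3$ is $\Gamma$-invariant and its residues on $V$ vanish. So it is zero, and $s_0$ is a section of $\omega$ on $\Omega.$ By the rules of Section \ref{unif}, the numerators of $\bar s_1,\bar s_2,\bar s_0$ on $V$ are
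\begin{align*}
N_1&=x^2+x+y(y+1)^2,\\
N_2&=(y+1)\big((x^2+x)(x+y+1)+y^2\big),\\
N_0&=y(x+y)(x+y+1).
\end{align*}
Any two of $\bar s_1,\bar s_2,\bar s_3$ span the same pencil. We determine its base points.

Put $z:=y+1.$ On $V^\circ$ the functions $y,z$ are invertible, and the scheme $N_1=N_2=0$ is given by
$$x=z+\frac{z+1}{z^2},\qquad h(z):=z^7+z^5+z^3+1=0.$$
Since $h=zh'+1,$ this scheme is finite and reduced. Thus (\ref{star}) holds on $V^\circ.$ Moreover $N_0$ has no zero on $V^\circ.$

The table shows that $\bar s_1$ and $\bar s_2$ are linearly independent on each of $L_1,L_4,L_5,L_6,$ so there is no base point on these curves. On $L_0,L_2,L_3$ the only base points are $P_{02},P_{23},P_{30},$ which are $\Gamma$-equivalent.

It remains to study $P=P_{02}.$ The double curves through $P$ are $L_0,$ $E_2$ and $\gamma_2E_3.$ They are the axes of a chart $\xi_1\xi_2\xi_3=2,$ so the linear part of a section vanishing at $P$ is determined by its restrictions to them. Each restriction is measured by the common value of the residues at the two other triple points of the curve. For the third curve we use $\gamma_2^*s_0=s_2-s_0.$ The result is
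$$
\begin{array}{c|ccc}
&L_0&E_2&\gamma_2E_3\\ \hline
\bar s_1&0&1&1\\
\bar s_2&1&1&0\\
\bar s_0&0&1&0
\end{array}
$$
This matrix is invertible, hence $s_1,s_2,s_0$ is a regular system of parameters at $P.$ As $s_3=2s_0-s_1-s_2,$ condition (\ref{star}) holds at $P$ for the three pairs. We have also shown that the scheme $s_0=s_1=s_2=0$ is contained in the special fibre. Therefore $s_1,s_2,s_3$ have no common zero on $S.$\\

\noindent{\bf Step 3}\\
Suppose now that $G=\m Z_3.$ We solve the equations for $\psi_1$ modulo $2.$ From $(L_0),\ldots,(L_3)$ and $(L_6)$ we get
$$u_2=\zeta^2u_1,\ \ u_4=\zeta u_1+\zeta^2u_3,\ \ u_5=\zeta(u_1+u_3),\ \ u_6=u_1+\zeta u_3,\ \ u_7=u_1+u_3,$$
and then $(L_4)$ gives $u_1=0.$ So the residues of $\bar s_1$ vanish for the words $006$ and $023,$ and after scaling the others are
$$
\begin{array}{ccccc}
126&135&154&245&346\\ \hline
(1,\zeta,\zeta^2)&(\zeta^2,1,\zeta)&(\zeta,\zeta^2,1)&(\zeta,\zeta^2,1)&(1,\zeta,\zeta^2).
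\end{array}
$$
The corresponding numerator is
$$N_1=(x^2+x)(\zeta^2+\zeta y)+(y^2+y)(\zeta+x+y).$$
The residues and the numerator $N_2$ of $\bar s_2$ are obtained by exchanging $\zeta$ and $\zeta^2.$

The span of $N_1,N_2$ is also the span of
$$x^2+x+(y^2+y)(x+y)\qquad\text{and}\qquad (y+1)(x^2+x+y).$$
On $V^\circ$ these define the scheme $y=x^2+x,$ $x^3+x+1=0,$ which is finite and reduced. There is no common zero on $L_1,L_4,L_5,$ where $\bar s_1$ and $\bar s_2$ are linearly independent. The only zeros on $L_2,L_3,L_6$ are $P_{23},P_{30},P_{60}.$ Both sections vanish identically on $L_0$ and on $E_0=\gamma_0L_0.$ So we are left with the points $P_{23},$ $P_{00}$ and the points of $E_0$ which are not triple points.

At $P_{23}$ take a chart $\xi_1\xi_2\xi_3=2$ with $V=\{\xi_3=0\}.$ The curve $\xi_1=\xi_2=0$ is a translate of $L_0,$ hence $s_i=f_i\xi_1+h_i\xi_2.$ Restricting to $L_2$ and $E_3,$ we see that the columns $(f_1,f_2)$ and $(h_1,h_2)$ at $P_{23}$ are, up to order and nonzero factors, $(\zeta,\zeta^2)$ and $(\zeta^2,\zeta).$ They are independent. Thus $(s_1,s_2)=(\xi_1,\xi_2),$ this ideal contains $2,$ and (\ref{star}) holds.

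For the other points we need the leading terms of $(\bar s_1,\bar s_2)$ on the two components $V$ and $\gamma_0V$ through $E_0.$ Use the coordinates $y$ on $E_0$ and $t=y/x$ on $L_0.$ By (\ref{glue}), $\gamma_0$ sends $P_{00},P_{06},P_{02}$ to $P_{60},P_{00},P_{30}.$ That is, it sends $t=0,1,\infty$ to $y=0,\infty,1,$ so
$$y=\frac{t}{t+1}.$$
Divide $\bar s_1|_V$ by an equation of $E_0+L_0.$ The quotient restricts to the section $\zeta^2+\zeta y$ of degree $1$ on $E_0,$ and to the section $t^2+t+\zeta$ of degree $2$ on $L_0.$ Recall also that $\gamma_0^*s_1=\zeta^2s_1$ and $\gamma_0^*s_2=\zeta s_2.$ So the leading terms along $E_0$ are proportional to
\begin{align*}
v&=\big(t+\zeta^2,\ t+\zeta\big)&&\text{on } V,\\
w&=\big(\zeta^2(t^2+t+\zeta),\ \zeta(t^2+t+\zeta^2)\big)&&\text{on }\gamma_0V,
\end{align*}
and one computes
$$\det(v,w)=t^3+t^2+1.$$

The point $P_{00}\in E_0$ corresponds to $t=1.$ Take a chart there with $V=\{\xi_3=0\}.$ The ideal of $E_0\cup L_0$ is $(\xi_3,\xi_1\xi_2),$ so $s_i=f_i\xi_1\xi_2+h_i\xi_3.$ The two columns at $P_{00}$ are nonzero multiples of $v(1)$ and $w(1),$ which are independent. Hence $(s_1,s_2)=(\xi_3,\xi_1\xi_2)$ contains $2.$

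Finally let $P\in E_0$ be a point which is not triple. Locally $2=\xi_1\xi_2$ and $s_i=f_i\xi_1+h_i\xi_2.$ The restriction of $\delta:=f_1h_2-f_2h_1$ to $E_0$ is a unit times $t^3+t^2+1.$ If $\delta(P)\neq0,$ then $(s_1,s_2)=(\xi_1,\xi_2)$ contains $2.$ Otherwise $\delta|_{E_0}$ has a simple zero at $P.$ Some entry of the matrix is a unit, say $f_1.$ Then
$$(s_1,s_2)=(s_1,\xi_2\delta),$$
and $s_1,\xi_2,\delta$ is a regular system of parameters. Since $\xi_2$ divides $2,$ the ring in (\ref{star}) is a localization of the discrete valuation ring $\widehat{\mc O}_{\Omega,P}/(s_1,\delta),$ and (\ref{star}) follows. This proves Proposition \ref{transverse}.\\

\noindent{\bf Step 4}\\
From now on we see $S$ as a complex surface, through an embedding $\m Q_2(\zeta)\subset\m C.$ Let $B$ be the curve of genus $2$ with equation
$$y^2=x^6+(x^2-1)^3.$$
If $G=\m Z_2^2,$ split the Weierstrass points of $B$ into three pairs $D_1,D_2,D_3.$ If $G=\m Z_3,$ take
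$$D_1:=(1,1)+(-1,-1),\qquad D_2:=(1,-1)+(-1,1),$$
so that $3D_1$ and $3D_2$ are the divisors of zeros of $y-x^3$ and $y+x^3.$ In both cases the $D_i$ are reduced and disjoint, and the classes $D_i-K_B$ are the nonzero elements of a subgroup of ${\rm Pic}^0(B)$ isomorphic to $G.$ So there is a connected \'etale $G$-covering $C\to B$ such that the $\psi_i^{-1}$-eigenspace of $H^0(C,K_C)$ is spanned by a form $\alpha_i$ whose divisor is the pullback of $D_i.$

Define
$$X:=(S\times C)/G,$$
with $G$ acting diagonally. The action is free, so $X$ is smooth and $K_X$ is ample. By the K\"unneth formula the products $s_i\alpha_i$ form a basis of $H^0(X,K_X),$ and
$$p_g(X)=|G|-1,\quad q(X)=2,\quad h^2(\mc O_X)=0,\quad \chi(\omega_X)=|G|,\quad K_X^3=54|G|.$$
The local computations below are made on $S\times C.$\\

\noindent{\bf Step 5}\\
Let $G=\m Z_2^2.$ At any point at most one $\alpha_i$ vanishes and at most two $s_i$ vanish. So a base point of $|K_X|$ is given by
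$$s_i=s_j=\alpha_k=0,\qquad \alpha_i\alpha_js_k\neq0,\qquad \{i,j,k\}=\{1,2,3\}.$$
By Proposition \ref{transverse}, the three sections $s_1\alpha_1,s_2\alpha_2,s_3\alpha_3$ are local coordinates at such a point. These points exist because $K_S$ is ample. It follows that $\phi$ is dominant onto $\m P^2$ and, by Bertini's theorem, that two general canonical divisors meet in a smooth curve $F.$ This curve is the closure of a general fibre of $\phi,$ and it is connected because $K_X$ is ample. By adjunction $2g(F)-2=3K_X^3=648,$ thus
$$g(F)=325.$$

Let $G=\m Z_3$ and let $F$ be a general canonical divisor, with equation $\lambda s_1\alpha_1+\mu s_2\alpha_2=0.$ It is smooth outside the base locus. At a base point with $s_1=s_2=0,$ the differential of the equation is $\lambda\alpha_1ds_1+\mu\alpha_2ds_2,$ which is nonzero by Proposition \ref{transverse}. At any other base point we have, up to exchanging the indices, $s_1=\alpha_2=0$ and $s_2\neq0.$ There the derivative along $C$ is $\mu s_2d\alpha_2\neq0.$ Hence $F$ is smooth. It is ample, hence connected, so it is the closure of a general fibre of $\phi.$

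One has $K_F=2K_X|_F$ and $h^1(K_X)=h^2(\mc O_X)=0.$ Riemann--Roch and Kodaira vanishing give $h^0(2K_X)=\frac12K_X^3+3\chi(\omega_X)=90.$ We conclude that
$$p_g(F)=90-2=88,\qquad \vol(F)=K_F^2=4K_X^3=648.$$

\section{The bounds}

Now let $X$ and $F$ be as in the Introduction. Write $K:=K_X,$ $p_g:=p_g(X)\geq2,$ $q:=q(X),$ $h^2:=h^2(\mc O_X)$ and
$$\chi:=\chi(\omega_X)=p_g-h^2+q-1.$$
The singularities of $X$ are isolated and rational, and $X$ is locally factorial \cite[Lemma 5.1]{Ka}. Let $\pi:X'\to X$ be a resolution. Riemann--Roch and Kawamata--Viehweg vanishing give
$$c_2(X')\cdot\pi^*K=24\chi\quad\text{(if $\pi$ is an isomorphism over the smooth locus)}$$
and $h^0(2K)=\frac12K^3+3\chi.$ The Miyaoka--Yau inequality \cite[Theorem 1.1]{GKPT} becomes, as noted in \cite[\S 2.2]{DH},
\begin{equation}\label{MY}
K^3\leq64\chi.
\end{equation}
In particular $\chi\geq1.$\\

\noindent{\bf Step 1}\\
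We begin with a variant of \cite[Proposition 2.1]{CH}. We claim that
\begin{equation}\label{q}
q\leq p_g+2.
\end{equation}
We also claim that, if $\chi>p_g,$ then there is a fibration $f:X\to B$ onto a curve of genus $q\geq2$ whose general fibre $S$ is regular and satisfies
\begin{equation}\label{fib}
\chi=(r+1)(q-1)+d,\qquad p_g\geq r(q-1)+d,
\end{equation}
where $r:=p_g(S)\geq1$ and $d:=\deg f_*\omega_{X/B}\geq0.$

Suppose first that $X'$ has no fibration onto a curve of genus at least $2.$ Then $h^2\geq2q-3$ by the Castelnuovo--de Franchis theorem. So either $q\leq1,$ or $q\geq 2$ and $1\leq\chi\leq p_g+2-q.$ In both cases (\ref{q}) holds and $\chi\leq p_g.$

Suppose that there is a fibration $f:X'\to B$ with $b:=g(B)\geq2.$ It descends to $X,$ because the singularities are rational. Its general fibre $S$ on $X$ is a smooth minimal surface of general type, with $r=p_g(S)\geq1$ since $p_g>0.$ The sheaves $f_*\omega_{X'/B}$ and $R^1f_*\omega_{X'/B}$ are vector bundles of ranks $r$ and $q(S)$ and of degrees $d\geq 0$ and $d_1\geq0,$ and $R^2f_*\omega_{X'}=\omega_B$ (\cite{Fu}, \cite{Ko}). Therefore
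$$p_g\geq r(b-1)+d,\qquad \chi=(b-1)\chi(\mc O_S)+d-d_1\leq p_g+(b-1)(1-q(S)).$$
Put $k:=q-b.$ A $1$-form which restricts to zero on a smooth fibre comes from $B.$ Hence the wedge product is injective on $H^0(\Omega^1_B)\otimes\big(H^0(\Omega^1_{X'})/H^0(\Omega^1_B)\big),$ and $h^2\geq bk.$ This gives
$$1\leq\chi\leq p_g-(b-1)(k-1).$$
If $k\leq1,$ then $q\leq b+1\leq p_g+2.$ If $k\geq2,$ then $q-2\leq(b-1)(k-1)+1\leq p_g.$ So (\ref{q}) holds. Finally $\chi>p_g$ forces $k=0$ and $q(S)=0,$ which gives (\ref{fib}).\\

\noindent{\bf Step 2}\\
We show that, in the situation of (\ref{fib}),
\begin{equation}\label{slope}
K^3\leq6(q-1)K_S^2+96d.
\end{equation}
The argument is of the same kind as the relative Bogomolov inequality of \cite{Mo}.

In this step take $\pi$ to be an isomorphism over the smooth locus of $X.$ The divisor $H:=\pi^*K-f^*K_B$ is nef \cite[Theorem 1.4]{Oh}, and
$$H^3=K^3-6(q-1)K_S^2.$$
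Let $D$ be the divisorial part of the zero scheme of $f^*\omega_B\to\Omega^1_{X'}.$ It is supported on fibres, and
$$\mc E:=\Omega^1_{X'}/(f^*\omega_B)(D)$$
is torsion-free of rank $2.$ Its restriction to a general fibre is $\Omega^1_S,$ which is semistable with respect to $K_S=H|_S$ \cite{En}. So $\mc E$ is slope semistable with respect to the pair of nef divisors $(S,H),$ whose product is numerically nonzero. Bogomolov's inequality for such pairs \cite[Theorem 3.2]{La} says that
$$\big(4c_2(\mc E)-c_1(\mc E)^2\big)H\geq0.$$

The exceptional divisors of $\pi$ have numerically trivial product with $H.$ So we may replace $c_1(\mc E)$ by $H-D$ when intersecting with $H.$ From $c_2(X')=c_2(\mc E)+(f^*K_B+D)c_1(\mc E)$ and Noether's formula on $S$ we obtain
\begin{align*}
c_2(\mc E)H&=24\chi-(2q-2)\big(c_2(S)+K_S^2\big)-H^2D+HD^2\\
&=24d-H^2D+HD^2.
\end{align*}
Thus
$$H^3\leq96d-2H^2D+3HD^2.$$
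Here $H^2D\geq0.$ Since $HS^2=HSD=0$ and $H^2S>0,$ the Hodge index theorem gives $HD^2\leq0.$ This proves (\ref{slope}).\\

\noindent{\bf Step 3}\\
If $\chi>p_g$ and $r=1,$ then $\phi$ is constant on $S.$ So $F$ is birational to $S,$ and $p_g(F)=1,$ $\vol(F)\leq18.$ We exclude this case from now on. Then (\ref{fib}) implies that in all cases
\begin{equation}\label{chi}
\chi\leq\tfrac32p_g.
\end{equation}
If $\chi>p_g$ and $r=p_g,$ then (\ref{fib}) gives $q=2$ and $d=0.$ Combining (\ref{slope}) with $K_S^2\leq9\chi(\mc O_S),$ we get
\begin{equation}\label{54}
\chi>p_g,\ \ r=p_g\quad\Longrightarrow\quad q=2,\ \ K^3\leq54(p_g+1).
\end{equation}

Write $|K|=|M|+Z,$ with $Z$ the fixed part. Choose now $\pi$ so that the moving part $|M'|$ of $|\pi^*K|$ is free. Let $\varphi:X'\to\Sigma$ be the fibration in the Stein factorization of $\phi\circ\pi.$ We take for $F$ a general fibre of $\varphi$ and put $F_0:=\pi(F).$

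We will use subadjunction in the following form. Let $T\subset X$ be a complete intersection of Cartier divisors, and suppose that $F_0$ is a component along which $T$ is generically reduced. Then, on the normalization of $F_0,$ the pullback of $\omega_T$ is the canonical class plus an effective divisor, the conductor.\\

\noindent{\bf Step 4}\\
Suppose that $F$ is a curve. Then $p_g\geq3$ and $M'^2$ is numerically equivalent to $aF,$ where $a\geq p_g-2$ is the degree of $\phi(X)$ times the degree of $\Sigma\to\phi(X).$ Since $\pi^*K$ and $M'$ are nef and $\pi^*K-M'$ is effective,
$$K^3\geq\pi^*K\cdot M'^2=aKF_0.$$
The curve $F_0$ is a generically reduced component of the intersection of two general members of $|M|,$ and $ZF_0\geq0.$ By subadjunction and (\ref{MY}),
$$2g(F)-2\leq(K+2M)F_0\leq3KF_0\leq\frac{3K^3}{a}\leq\frac{192\chi}{a}.$$

If $p_g\geq4,$ then by (\ref{chi}) this is at most $288p_g/(p_g-2)\leq576.$ If $p_g=3$ and $\chi\leq3,$ it is again at most $576.$

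The remaining case is $p_g=3,$ $\chi=4,$ where $r$ is $2$ or $3.$ If $r=2,$ then $\phi(S)$ has dimension at most $1,$ so $F$ is contained in a fibre of $f.$ Then $\Sigma$ dominates $B$ and is not rational. Hence $a\geq2$ and $2g(F)-2\leq384.$ If $r=3,$ then $K^3\leq216$ by (\ref{54}), and $2g(F)-2\leq648.$ In all cases $g(F)\leq325.$\\

\noindent{\bf Step 5}\\
Suppose that $F$ is a surface. Then $\Sigma$ is a smooth curve and $M'\sim\varphi^*A,$ with $a:=\deg A\geq p_g-1.$ The vector bundle $W:=\varphi_*\omega_{X'}$ has rank $p_g(F).$ It satisfies $h^0(W)=p_g$ and $h^1(W)\leq h^1(\omega_{X'})=h^2.$ Riemann--Roch on $\Sigma$ gives
$$h^0(2K)\geq h^0(K_{X'}+M')=h^0(W(A))\geq p_g-h^2+a\,p_g(F).$$
Using (\ref{MY}) and (\ref{q}), we get
\begin{equation}\label{pg}
a\,p_g(F)\leq\tfrac12K^3+2\chi+q-1\leq34\chi+p_g+1.
\end{equation}
The divisor $K-F_0$ is linearly equivalent to an effective divisor not containing $F_0.$ So subadjunction, applied to $T=F_0,$ gives $\vol(F)\leq(2K)^2F_0.$ Since $aK^2F_0\leq K^3,$
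\begin{equation}\label{vol}
a\vol(F)\leq4K^3\leq256\chi.
\end{equation}
From (\ref{chi}), (\ref{pg}) and (\ref{vol}) we obtain the following upper bounds.
$$
\begin{array}{l|cc}
&p_g(F)&\vol(F)\\ \hline
p_g\geq4&69&512\\
p_g=3&70&512\\
p_g=2,\ \chi\leq2&71&512
\end{array}
$$
The remaining case is $p_g=2,$ $\chi=3.$ Here $r=2,$ so $q=2$ and $K^3\leq162$ by (\ref{54}). The first inequalities in (\ref{pg}) and (\ref{vol}) give
$$p_g(F)\leq81+6+1=88,\qquad \vol(F)\leq648.$$
This completes the proof of Theorem \ref{main}.

\end{document}
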